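\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{The three smallest canonical volumes of 3-folds of general type with $p_g\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\so}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

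\begin{document}
\begin{abstract}
Let $V$ be a smooth projective 3-fold of general type with $p_g(V)\ge 2$. M. Chen proved that its canonical volume satisfies $K^3\ge\frac13$. We show that $K^3=\frac13$, or $K^3=\frac12$, or $K^3\ge\frac8{15}$. All three values occur. In particular, Chen's description of the 3-folds with $K^3<\frac5{14}$ holds in the optimal range $K^3<\frac12$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a smooth complex projective 3-fold of general type and $X$ a minimal model of $V$. The {\it canonical volume} $K^3:=K_X^3$ is a positive rational number which depends only on the birational class of $V$. Its minimum is now known in several natural classes of 3-folds. Much less is known about the values that come next.

\begin{question}\label{Q}
What are the smallest values of $K^3$ among 3-folds of general type with $p_g\ge2$?
\end{question}

\begin{setup}\label{known}{\bf Known results.}
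Let $n_0(V)$ be the least integer such that the pluricanonical map $\varphi_m$ is birational for all $m\ge n_0(V)$. Assume $p_g(V)\ge2$. Chen \cite[Theorem 1.4]{Ch} proved:

(1) $K^3\ge\frac13$, and this is sharp;

(2) if $K^3<\frac5{14}$, then $p_g(V)=2$, $n_0(V)=8$, $\deg\varphi_7=2$, and $V$ is canonically fibred by surfaces with $(c_1^2,p_g)=(1,2)$.

Chen, Hu and Jiang \cite[Theorem 1.4]{CHJ} showed that if $K^3=\frac13$, then the canonical model is a hypersurface $X_{16}\subset\bP(1,1,2,3,8)$. Chen, Hu and Penegini \cite{CHP} obtained numerical restrictions when $p_g=2$ and $\varphi_6$ is not birational. For $p_g\ge11$, Hu and Zhang \cite{HZ} found the second and third Noether inequalities. In the opposite direction, Bie, Du and Yu have obtained the sharp bounds $\frac1{30}$ for $p_g>0$ \cite{BDY2} and $\frac1{420}$ in general \cite{BDY1}. As far as we know, the second smallest volume for $p_g\ge2$ had not been determined.
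\end{setup}

We determine the second and the third.

\begin{thm}\label{main}
Let $V$ be a smooth projective 3-fold of general type with $p_g(V)\ge2$. Then
$$K^3=\frac13,\qquad\text{or}\qquad K^3=\frac12,\qquad\text{or}\qquad K^3\ge\frac8{15}.$$
The values $\frac13$, $\frac12$, $\frac8{15}$ are attained by the general hypersurfaces $X_{16}\subset\bP(1,1,2,3,8)$, $X_{14}\subset\bP(1,1,2,2,7)$ and $X_{26}\subset\bP(1,2,3,5,13)$.
\end{thm}

\begin{cor}\label{cor}
If $p_g(V)\ge2$ and $K^3<\frac12$, then the canonical model of $V$ is a hypersurface $X_{16}\subset\bP(1,1,2,3,8)$. Thus $\frac5{14}$ can be replaced by $\frac12$ in \ref{known}(2), and by no larger number.
\end{cor}

In section 2 we express Chen's method of restriction to curves through a concave function, in the spirit of \cite{LM}. Together with Reid's Riemann--Roch formula, this settles in section 3 all cases but one: the canonical fibres are of type $(1,2)$ and $V$ carries a holomorphic 2-form $\alpha$.

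That case occupies sections 4 and 5. We use the vector field obtained by dividing $\alpha$ by a 3-form. This vector field, its tangent and transverse divisors, and the comparison of leading terms along them are used by Yu \cite{Yu} and by Bie, Du and Yu; see \cite[\S\S2.3--2.4]{BDY2}. We add two observations. First, the class $\alpha\wedge\bar\alpha$ has degree zero on the ramification divisor of the hyperelliptic involution, so anti-invariant pluricanonical forms must vanish to high order elsewhere. Secondly, the vector field induces locally nilpotent derivations along the base locus of $|K_X|$.

\section{\bf Restriction to curves}

\begin{setup}\label{setting}{\bf Setting.}
By \ref{known}(1), we have to rule out
\begin{equation}\tag{$*$}
\tfrac13<K^3<\tfrac8{15},\qquad K^3\ne\tfrac12 .
\end{equation}
If $p_g\ge3$, or if $|K_X|$ is composed with an irrational pencil, then $K^3\ge1$ by \cite[Theorem 1.5 and 2.10]{Ch}. So we assume that $p_g=2$ and that, on a resolution $\pi:X'\to X$, the movable part of $|K_{X'}|$ is the pencil of fibres of a fibration $f:X'\to\bP^1$. We blow up $X'$ further when convenient. Let $Y$ be the canonical model of $X$, let $F$ be a very general fibre of $f$, and let $\sigma:F\to F_0$ be the map to its canonical model. The {\it type} of $F$ is $(K_{F_0}^2,p_g(F))$; note that $p_g(F)>0$. Put
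$$K'=K_{X'},\qquad P=\pi^*K_X,\qquad L=P|_F,\qquad P_m=h^0(mK').$$

By Kawamata's extension theorem \cite[Theorem A]{Ka} (see \cite[\S2.5]{CHP}),
\begin{equation}\label{ext}
H^0(m(K'+F))\longrightarrow H^0(mK_F)\quad\text{is surjective for }m\ge2.
\end{equation}
Hence, if $P-\rho F$ is $\bQ$-effective and $\rho>0$, then
\begin{equation}\label{rho}
L-\tfrac{\rho}{\rho+1}\sigma^*K_{F_0}\text{ is $\bQ$-effective},\qquad K^3\ge\rho L^2\ge\tfrac{\rho^3}{(\rho+1)^2}K_{F_0}^2 .
\end{equation}
We can always take $\rho=1$. So $(*)$ implies $K_{F_0}^2\le2$.
\end{setup}

\begin{setup}{\bf The function $\xi$.}
Let $C\subset F$ be a smooth irreducible member of a covering family of curves. It has genus $g\ge2$. We take $F$ and $C$ very general with respect to the countably many linear systems that will occur.

Let $D$ be a divisor on $X'$ and $a\ge0$ an integer. Restrict $H^0(D)$ to $F$, take the sections vanishing to order at least $a$ along $C$, divide by the $a$-th power of the equation of $C$, and restrict to $C$. Call the resulting space $U(D,a)$. Let $d(D,a)$ be the degree of its movable part, or $-\infty$ if $U(D,a)=0$. By Riemann--Roch and Clifford's theorem,
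\begin{equation}\label{cliff}
\dim U\ge1,2,3,4,5\quad\text{implies}\quad d\ge0,2,4,5,6\quad\text{respectively}.
\end{equation}
For rational $D$ and $a$, with $n$ sufficiently divisible, define
$$\xi(D,a)=\lim_{\varepsilon\to0^+}\ \sup_n\ \tfrac1n\,d(n(D+\varepsilon P),na).$$
This function is homogeneous and superadditive, hence concave. It does not decrease when an effective divisor is added to $D$. Write
$$\xi(m,i,a)=\xi(mK'-iF,a),\qquad h(m,i,a)=\dim U(mK'-iF,a).$$
Then $P_m=\sum_{i,a\ge0}h(m,i,a)$ and $\xi(1,1,0)\ge0$. The number $\xi:=\xi(1,0,0)=L\cdot C$ is the invariant used in \cite{Ch}.

Let $Q\subset{\mathbb R}^3_{\ge0}$ be the closure of the set of rational $(i,a,\eta)$ with $\eta\le\xi(1,i,a)$. It is a convex body. Let $A_1,A_2,A_3$ be twice the areas of its faces $i=0$, $a=0$, $\eta=0$.
\end{setup}

\begin{lem}\label{convex}
(1) $K^3=6\operatorname{vol}(Q)$.

(2) If $i,a,\eta\ge0$ and $\xi(m,i,a)\ge\eta$, then $mK^3\ge iA_1+aA_2+\eta A_3$.

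(3) Let $\ell(m,i,a)$ be a linear form. Suppose that $\xi(\cdot)\ge\ell$ at three linearly independent points, with equality at some combination of them with positive coefficients. Then $\xi(\cdot)\le\ell$ everywhere.
\end{lem}
\begin{proof}
(1) Summing $h(m,i,a)\le\xi(m,i,a)+1$ over the non-zero terms gives $K^3\le6\operatorname{vol}(Q)$. Conversely, let $\Delta$ be the Okounkov body of $K'$ for a flag $F\supset C\ni\mathrm{pt}$, so that $K^3=6\operatorname{vol}(\Delta)$ by \cite[Theorem A]{LM}. Fix $m_0$ such that $U_0=U(m_0K',0)$ is birational on $C$. If $U=U(mK'-iF,a)$ has movable degree $d$, then $\dim(U^nU_0)^j\ge jnd-O(1)$ as $j\to\infty$. So $\Delta$ contains a vertical segment of length $nd/(nm+m_0)$ over $(ni,na)/(nm+m_0)$. Let $n\to\infty$. As $\Delta$ is compact, each of its vertical fibres is at least as long as that of $Q$.

(2) The pyramids with apex $\frac1m(i,a,\eta)$ over the three faces have disjoint interiors.

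(3) A concave function with an interior local minimum $0$ is everywhere $\le0$.
\end{proof}

The next lemma is a form of the technique \cite[2.4]{Ch}.

\begin{lem}\label{van}
Let $D$ be an integral divisor and $j\ge1$ an integer. Suppose $\xi(D-F-K',1)\ge0$ and $\xi(D-F,1)>j$. Then $\xi(K'+D,0)\ge2g-1+j$. If $j\ge2$, then $|K'+D|$ is birational on $C$.
\end{lem}
\begin{proof}
By concavity there are $\varepsilon>0$ and $n$ with $d(n(D-F-\varepsilon P),n)>nj$. After blowing up, $|n(D-F-\varepsilon P)|=|M|+n\Theta$, where $|M|$ is free and $\Theta$ has normal crossing support not containing $C$. Moreover $M|_F\sim nC+M_1+nH$, where $M_1$ is nef, $M_1\cdot C>nj$, and $H\ge0$ does not contain $C$. Put $H'=H+\Theta|_F$. Both $D-F-\Theta$ and $D|_F-C-H'$ are nef and big. Kawamata--Viehweg vanishing (which on a surface needs no normal crossing hypothesis) gives surjections
\begin{align*}
H^0(K'+D-\lfloor\Theta\rfloor)&\longrightarrow H^0(K_F+(D-\lfloor\Theta\rfloor)|_F),\\
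H^0(K_F+D|_F-\lfloor H'\rfloor)&\longrightarrow H^0(K_C+D_C),
\end{align*}
with $\deg D_C\ge j+1$. The system $|K_C+D_C|$ is free, and very ample if $j\ge2$.
\end{proof}

\begin{setup}\label{two}{\bf The case $K_{F_0}^2=2$.}
Here $K^3\ge\frac12$ by \eqref{rho}. The system $|2K_{F_0}|$ is free because $p_g(F)>0$ (see \cite[2.6]{Ch}). Take $C\in|2\sigma^*K_{F_0}|$, so $g=7$. By \eqref{ext}, we have $\xi(\cdot)\ge\ell:=2m-2i-8a$ at $(1,1,0)$, $(1,-1,0)$ and $(2,-2,1)$. Hence $\xi(5,1,1)\ge0$ and $\xi(6,1,1)\ge2$.

If $\xi(6,1,1)=2$, then Lemma \ref{convex}(1),(3) give $K^3\le\frac12$. Otherwise Lemma \ref{van} gives $7\xi\ge15$, and $K^3\ge L^2\ge\frac14\xi\ge\frac{15}{28}>\frac8{15}$. So $(*)$ fails.
\end{setup}

\section{\bf The case $K_{F_0}^2=1$ and $h^2(\so_V)=0$}

From now on $K_{F_0}^2=1$. Then $q(F)=0$ and $F$ is of type $(1,1)$ or $(1,2)$ (see \cite{BPV}). It follows that $R^1f_*\omega_{X'}=0$, $q(V)=0$ and $h^2(\so_V)=h^1(f_*\omega_{X'})$. By semipositivity, $f_*\omega_{X'}$ is one of
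$$\so(1),\qquad\so(1)\oplus\so(-1),\qquad\so(1)\oplus\so(-2).$$
In the first two cases $h^2(\so_V)=0$ and $\chi(\so_V)=-1$. In the last, $h^2(\so_V)=1$.

\begin{setup}{\bf The type $(1,2)$.}
For this type we always take $C$ in the movable part of $|K_F|$. Then $g=2$ and $\frac23\le\xi\le1$, the lower bound being \cite[2.15]{Ch}. By \eqref{ext}, $\xi(1,-1,1)\ge0$. Therefore $\xi(2,0,1)\ge0$ and $\xi(3,1,1)\ge0$. For any type, $\xi(2,0,1)\ge0$ implies
\begin{equation}\label{areas}
A_1\ge\tfrac12\xi,\qquad A_2\ge\xi,\qquad A_3\ge\tfrac12,\qquad K^3\ge\tfrac12A_2 .
\end{equation}
The next lemma holds for both values of $h^2(\so_V)$.
\end{setup}

\begin{lem}\label{12}
Assume $(*)$ and that $F$ is of type $(1,2)$. Then $\xi\ge\frac57$, and $\xi(3,i,a)=-\infty$ for all integers $i,a\ge0$ with $i+2a\ge4$.
\end{lem}
\begin{proof}
We have $\xi(\cdot)\ge\frac23(m-i-2a)$ at $(1,0,0)$, $(1,1,0)$, $(1,-1,1)$. Equality at $(6,1,1)$ would give $K^3\le\frac13$ by Lemma \ref{convex}. So $\xi(6,1,1)>2$, and $7\xi\ge5$ by Lemma \ref{van}.

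Suppose $\xi(3,i,a)\ge0$ with $i+2a\ge4$. Then $A_3\ge\frac16(i+2a)\ge\frac23$. Also $\xi(\cdot)\ge0$ at one of $(3,4,0)$, $(3,2,1)$, $(3,0,2)$. Combining this point with $(1,-1,1)$ or $(1,1,0)$, we get $\xi(\frac52,1,1)\ge0$. Thus $\xi(4,1,1)\ge\frac32\xi>1$, and $5\xi\ge4$. Now $K^3\ge\xi A_3\ge\frac8{15}$, a contradiction.
\end{proof}

\begin{lem}\label{RR}
Assume $(*)$ and $\chi(\so_V)=-1$. Then $P_2\ge4$.

(1) If $P_2=5$ and $P_3\le8$, then $K^3<\frac12$.

(2) If $P_2=4$, then $P_3=8$. If moreover $K^3\ge\frac7{15}$, then either $P_5=22$, or $P_5=20$ and $K^3=\frac{10}{21}$.
\end{lem}
\begin{proof}
Let $\{(b,r)\}$ be the basket of $X$, with $b,r$ coprime and $0<b\le r/2$. Reid's formula \cite[Corollary 10.3]{YPG} says that, for $m\ge2$,
$$P_m=\frac{m(m-1)(2m-1)}{12}K^3+2m-1+\sum_{(b,r)}\sum_{j=1}^{m-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r},$$
where $\overline{jb}$ is the residue modulo $r$. So $P_2>3$, and
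$$\sum b=5P_2-P_3-10,\qquad K^3=2P_2-6-\sum b+\sum\frac{b^2}r\le2P_2-6-\frac12\sum b.$$
In (1) we have $\sum b\ge7$, so $K^3\le\frac12$.

Let $P_2=4$. If $\sum b\le1$, then $K^3>1$. If $\sum b\ge4$, then $K^3\le0$. If $\sum b=3$, then $K^3=\frac12$ for the basket $3\times(1,2)$, and $K^3\le\frac13$ for the others. Hence $\sum b=2$ and $P_3=8$. The basket is $\{(1,r),(1,r')\}$ with $K^3=\frac1r+\frac1{r'}$, or $\{(2,r)\}$ with $r$ odd and $K^3=\frac4r$. If $K^3\ge\frac7{15}$, then $(*)$ leaves only $\{(1,2),(1,r)\}$ with $r>30$, and $\{(1,3),(1,7)\}$. The formula gives $P_5=22$ and $P_5=20$ respectively.
\end{proof}

\begin{prop}\label{h0}
If $K_{F_0}^2=1$ and $h^2(\so_V)=0$, then $(*)$ fails.
\end{prop}
\begin{proof}
Assume $(*)$.

\medskip
Step 1. {\it For a suitable $C$ we have $\xi(2,0,1)\ge0$, $\xi(3,1,0)\ge2$ and $\xi\ge\frac45$. Moreover $P_2=4$.}

Let $F$ be of type $(1,1)$. If $|2K'|$ is composed with $|F|$, then $P_2\ge4$ allows $\rho=\frac32$ in \eqref{rho}, and $K^3\ge\frac{27}{50}>\frac8{15}$. So the movable part of $|2K'|$, which we may assume free, is non-trivial on $F$. Let $C$ be a component of a very general member of its restriction. Then $\xi(2,0,1)\ge0$. Also $\sigma^*K_{F_0}\cdot C\ge2$. Indeed, otherwise the Hodge index theorem gives $\sigma_*C\equiv K_{F_0}$, which is impossible since $F$ has no torsion and $p_g(F)=1$ (see \cite[Claim 2.14]{Ch}). Thus $\xi\ge1$.

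Suppose $\xi\ge1$, for either type. Then $\xi(3,1,0)\ge2$ and $K^3\ge\frac12$. Let $m\le3$. By \eqref{areas} and Lemma \ref{convex}(2), the movable degree $d$ of $U(mK'-iF,a)$ satisfies $i+2a+d\le2mK^3<m+1$. With \eqref{cliff} this gives $P_2\le5$ and $P_3\le8$. So $P_2=4$ by Lemma \ref{RR}(1).

Suppose $\xi<1$, so that $F$ is of type $(1,2)$. Let $m\in\{2,3\}$. By Lemma \ref{12}, $h(m,i,a)=0$ when $i+2a>m$. If $a\ge1$, then $h(m,i,a)\le1$, since otherwise $3K^3\ge\xi+1\ge\frac53$. As $\xi<1$, we have $h(2,i,0)\le1$ and $h(3,0,0)\le2$. Thus $P_2=4$, and hence $P_3=8$. Only six pairs $(i,a)$ contribute to $P_3$, so $h(3,i,0)\ge2$ for some $i\ge1$. Therefore $\xi(3,1,0)\ge2$ and $\xi(5+k,1,1)\ge2+k\xi$. Starting from $\xi\ge\frac57$, Lemma \ref{van} with $k=3$ gives $\xi\ge\frac79$, and then $k=4$ gives $\xi\ge\frac45$.

\medskip
Step 2. {\it Counting $P_5$.}

By Step 1, $A_1\ge\frac25$, $A_2\ge\frac13(\xi+2)\ge\frac{14}{15}$ and $A_3\ge\frac12$. In particular $K^3\ge\frac7{15}$. Put $j=i+2a$ and $h=h(5,i,a)$. Each of the following gives $K^3\ge\frac8{15}$ by Lemma \ref{convex}(2), and so cannot happen.
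\begin{itemize}
\item $j\ge6$, $h\ge1$. Then $A_3\ge\frac35$ and $3K^3\ge A_1+2A_3\ge\frac85$.
\item $j\ge4$, $h\ge2$, $a\ge1$. Then $5K^3\ge\frac25i+\frac{14}{15}a+1\ge\frac{41}{15}$.
\item $j\ge4$, $h\ge2$, $a=0$. Then the face $a=0$ contains $(0,0)$, $(1,0)$, $(\frac45,\frac25)$, $(\frac13,\frac23)$, $(0,\frac45)$. So $2K^3\ge A_2\ge\frac{16}{15}$.
\item $j\ge2$, $h\ge3$; or $j\ge1$, $h\ge4$; or $h\ge5$. Then $5K^3\ge\frac{14}5$.
\end{itemize}
Thus $h\le4,3,2,2,1,1$ for $j=0,\dots,5$, and $h=0$ for larger $j$. The numbers of pairs $(i,a)$ are $1,1,2,2,3,3$, so $P_5\le21$. By Lemma \ref{RR}(2), $P_5=20$ and $K^3=\frac{10}{21}$. Then $h(5,0,0)=4$ or $h(5,1,0)=3$, and in both cases $\xi(5,1,0)\ge4$. Hence $A_2\ge\frac15(\xi+4)\ge\frac{24}{25}$ and $K^3\ge\frac{12}{25}>\frac{10}{21}$, a contradiction.
\end{proof}

\section{\bf The case $h^2(\so_V)=1$: generalities, and the case $\xi=1$}

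\begin{setup}\label{form}{\bf Set up.}
Now $F$ is of type $(1,2)$ and $f_*\omega_{X'}=\so(1)\oplus\so(-2)$. Write $H^0(K')=\langle\omega,t\omega\rangle$, where $t$ is a coordinate on $\bP^1$, and let $F_\tau$ be the fibre $t=\tau$. Let $\alpha\ne0$ be a holomorphic 2-form on $X'$. Define a derivation $\theta$ of $\bC(X)$ and a function $x$ by
$$d\phi\wedge\alpha=(\theta\phi)\,\omega,\qquad x=\theta t .$$
Since $q(F)=0$, we have $\alpha|_F\ne0$. The fibre integral of $\omega\wedge\bar\alpha$ is a holomorphic 1-form on $\bP^1$, hence zero. So $x_0=(\omega/dt)|_F$ and $x_1=\alpha|_F$ are orthogonal. They form a basis of $H^0(K_F)$, and $x=x_1/x_0$.

The canonical model of the generic fibre is a hypersurface $z^2=g_{10}(x_0,x_1,y)$ in $\bP(1,1,2,5)$ over $\bC(t)$, and $y^5$ occurs in $g_{10}$. Setting $x_0=1$, we view $x,y,z$ as rational functions on $X'$, of weights $1,2,5$. The curve $\Gamma=\{x_0=0\}\subset F_0$ is integral, of the form $z^2=\text{quintic in }y$. Let $\cG$ and $\cR$ be the reduced divisors on $X'$ swept out by $\Gamma$ and by $\{z=0\}$. We may assume that the involution $\iota:z\mapsto-z$ is biregular on $X'$. It changes the signs of $\omega$ and $\alpha$, so it commutes with $\theta$.

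Call a prime divisor $T$ {\it tangent} if $\alpha|_T=0$, and {\it transverse} otherwise. We may assume that the transverse components of each fibre are smooth and disjoint. For $\phi\in\bC(X)^*$,
\begin{equation}\label{res}
\frac{d\phi}{\phi}\wedge\alpha\ \text{ has at most a simple pole on $T$, with residue }\ord_T(\phi)\,\alpha|_T .
\end{equation}
Uniruled divisors are tangent. This applies to the divisors swept out by $\sigma$-exceptional curves, and to all divisors contracted in $Y$ \cite[Corollary 2.14]{C3f}. The components of $\cR$ are tangent too, since $\iota$ fixes them pointwise. Finally put
$$\mu(D)=\int_D\alpha\wedge\bar\alpha\Big/\int_F\alpha\wedge\bar\alpha .$$
This depends only on the class of $D$. It is zero on tangent divisors and positive on transverse ones, and $\mu(F)=1$.
\end{setup}

Represent $P$ by $\pi^*\dv_X(\omega)$. Let $E$ run over the $\sigma$-exceptional curves and the strict transform of $\Gamma$, and write
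$$L=\sum l_EE,\quad\sigma^*\Gamma=\sum\gamma_EE,\quad K_F=\sigma^*K_{F_0}+\sum k_EE,\quad n_E=\gamma_E-l_E .$$
The divisor $\cE\subset X'$ swept out by $E$ has discrepancy $k_E+n_E$ over $X$. Call $E$ {\it visible} if $L\cdot E>0$. For comparisons similar to the following, see \cite[\S3]{CHJ}.

\begin{lem}\label{vis}
(1) If $E$ is visible, then $l_E\in\mathbb Z$ and $2l_E\ge\gamma_E+k_E$.

(2) If $\beta>0$ and $l_E\ge\beta\gamma_E$ for all visible $E$, then $L\ge\beta\sigma^*\Gamma$. In particular $L\ge\frac12\sigma^*\Gamma$ and $P^2\cdot\cR\ge\frac52$.

(3) All visible exceptional curves have $n_E\ge1$ and lie over one singular point $o$ of $\Gamma$. The strict transform of any member of $|K_{F_0}|$ other than $\Gamma$ has $L$-degree $l_\Gamma=\xi$.

(4) The image of $H^0(2K'+F)$ in $H^0(2K_F)$ has dimension at least $3$.
\end{lem}
\begin{proof}
(1) Here $\pi(E)$ is a curve, so $X$ is smooth at its generic point and $l_E\in\mathbb Z$. Let $F=F_\tau$. On $X$, the form $\omega/(t-\tau)$ has divisor at most $2\dv_X(\omega)-\pi_*F$. Its residue $x_0$ vanishes to order $\gamma_E+k_E$ along $E$. The inequality follows by adjunction on the normalization of $\pi(F)$, as the conductor is effective.

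(2) The invisible curves have negative definite intersection matrix. The divisor $\beta\sigma^*\Gamma-L$ has degree $\ge0$ on each of them, and coefficients $\le0$ on the visible curves. So it is $\le0$. Since $P\ge F_\infty$, and $P$ and $\cR$ have no common component, we get $P^2\cdot\cR\ge L\cdot\cR|_F\ge\frac52$.

(3) As $n_\Gamma\ge0$, the negativity lemma shows that $\sum n_EE\ge0$. So an exceptional $E$ with $n_E=0$ has $L\cdot E\le0$. A visible exceptional $E$ therefore has $n_E\ge1$, and $\gamma_E\ge k_E+2$ by (1). Then $(F_0,\Gamma)$ is not log canonical at $\sigma(E)$. By inversion of adjunction, $\Gamma$ is neither smooth nor nodal there. Such a point corresponds to a root of multiplicity at least $3$ of the quintic, so there is at most one. Away from it $L=l_\Gamma\sigma^*\Gamma$. The other canonical curves meet $\Gamma$ only at its smooth point $x_0=x_1=0$.

(4) We may assume that $\dv\omega$ has normal crossing support. By \cite[Theorem 3.2]{CCZ}, $h^0(K_F+\lceil\varepsilon\sigma^*\Gamma\rceil)\ge3$ for $\varepsilon>\frac3{10}$. By (2), $h^0(K_F+\lceil L\rceil)\ge3$. By vanishing, these sections lift to $K'+\lceil P\rceil+F\le2K'+F$.
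\end{proof}

\begin{lem}\label{log}
If $\xi=1$, then $K^3+P^2\cdot S\ge\frac23$ for every transverse component $S$ of a fibre of $f$.
\end{lem}
\begin{proof}
Put $D=3K'+3S$ and suppose $P^2\cdot D<2$. Let $U(D-iF,a)\ne0$ have movable degree $d$, and let $M$ be the movable part of $|D-iF|$, made free. Since $L-\frac12C$ is $\bQ$-effective,
$$P^2\cdot D\ge iL^2+L\cdot M|_F\ge\tfrac12(i+2a+d).$$
So $i+2a+d\le3$. By \eqref{cliff}, $h^0(D)\le8$, and the restriction of $H^0(D)$ to $F$ has dimension at most $3$. By Lemma \ref{vis}(4), the spaces $H^0(2K'+F)$ and $H^0(2K'+F+2S)$ have the same 3-dimensional restriction to $F$.

As $H^1(K'+F)=0$ and $p_g(S)>0$, some $u\in H^0(K'+F+S)$ does not vanish on $S$. In particular $h^0(2K'+S)\ge h^0(K'+F+S)\ge4$. By \eqref{ext}, we can subtract from $u^2$ a section of $2K'+2F$ so that the difference vanishes on $F$. This gives a section of $2K'+F+2S$ not vanishing on $S$. By the previous paragraph we can do this once more, and get a section of $2K'+2S$ not vanishing on $S$. Thus
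$$h^0(2K'+2S)\ge5,\qquad h^0(3K'+2S)\ge h^0(2K'+F+2S)\ge8 .$$

For $2K'+2S\le D-F$ the bound above reads $i+2a+d\le2$. Having five sections then forces $\dim U(2K'+2S,0)=2$ and $U(2K'+2S,1)\ne0$. So $|2K'+2S|$ is generically finite on $F$, hence on $X'$. Let $M'$ be its movable part, made free. Then $M'$ is nef and big, and $H^0(K'+S+M')$ maps onto $H^0(K_S+M'|_S)\ne0$. So some section of $D$ does not vanish on $S$. This gives $h^0(D)\ge9$, a contradiction.
\end{proof}

\begin{prop}\label{xi1}
If $\xi=1$, then $K^3=\frac12$ or $K^3\ge\frac{13}{24}$. In particular $(*)$ fails.
\end{prop}
\begin{proof}
By \eqref{areas} we may assume $\frac12<K^3<\frac23$. Lemma \ref{convex} with $\ell=m-i-2a$ shows that $\xi(5,1,1)>2$. So $|6K'|$ is birational on $C$, and there is a non-zero section $z(p+qx)\omega^6\in H^0(6K')$ with $p,q\in\bC(t)$.

If $q\ne0$, its divisor contains the sum of $\cR$ and a divisor swept out by canonical curves other than $\Gamma$. Lemma \ref{vis}(2),(3) give $6K^3\ge\frac52+1$.

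If $q=0$, its divisor is $\cR+\cG+T+\sum a_SS$, where $T$ is a sum of tangent divisors and the $S$ are transverse components of fibres. Since $K'\ge F+\cG$,
$$\sum a_S\ge\sum a_S\,\mu(S)=6\mu(K')-\mu(\cG)\ge6 .$$
Intersect with $P^2$ and use Lemma \ref{log}. We get $6K^3\ge\frac52+6(\frac23-K^3)$, that is, $K^3\ge\frac{13}{24}$.
\end{proof}

\section{\bf The case $h^2(\so_V)=1$, $\xi<1$, and the proof of Theorem \ref{main}}

\begin{setup}\label{last}{\bf Set up.}
Keep the notation of section 4, and assume $(*)$ and $\xi<1$. As $l_\Gamma=\xi\notin\mathbb Z$, the image $\pi(\cG)$ is a point. So $\cG$ is tangent, and all visible curves lie over $o$.

Some visible curve has $l_E<2n_E$. Otherwise $L\ge\frac23\sigma^*\Gamma$ by Lemma \ref{vis}(2), so $(3+\varepsilon)L-2C$ is big for $\varepsilon>0$. As $F$ is birational to its image in $Y$, the restriction of $H^0(mP)$ has codimension $O(m)$ in $H^0(mL)$ for divisible $m$. Hence $\xi(3,0,2)\ge0$, against Lemma \ref{12}.

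The point $o$ is defined over $\bC(t)$, and we choose $y$ so that $o=(0:1:0:0)$. The derivation $\theta$ is regular on the complement of $\Gamma$ in the canonical model of the generic fibre, so it preserves $\bC(t)[x,y]$. By \eqref{res} for $\cG$, it raises weights by at most one. Thus, up to terms of lower weight,
\begin{equation}\label{top}
\theta x=\lambda x^2+cy+\cdots,\qquad\theta y=\nu_0x^3+\nu xy+\cdots,
\end{equation}
with coefficients in $\bC(t)$. Put $\partial=x^{-1}\theta$, so that $\partial t=1$.

Let $E$ be $\Gamma$ or a visible curve, and $v=\ord_{\cE}$. Let $O$ be the local ring of $X$ at the generic point of $\pi(\cE)$. If $E=\Gamma$, replace $O$ by its index one cover and extend $v$. Write $\omega=e\,\omega_0$, where $\omega_0$ generates the canonical module of $O$. Then $e,te\in O$, $v(e)=l_E$ and $v(xe)=-n_E<0$. Let $\bK$ be the fraction field of the graded ring $\operatorname{gr}_vO$. In computations in $\bK$, a function stands for its initial form.
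\end{setup}

\begin{lem}\label{nil}
We have $v(\partial\phi)\ge v(\phi)$ for all $\phi$, so $\partial$ induces a derivation of $\bK$. Let $\bK_0$ be its kernel. There is $s\in\bK$ such that
$$\bK=\bK_0(s),\qquad d/ds=xe\,\partial ,$$
and the initial form of each $\phi\in O$ is a polynomial in $\bK_0[s]$ of degree at most $v(\phi)/n_E$.
\end{lem}
\begin{proof}
The derivation $\vartheta=xe\,\partial$ is given by $\vartheta\phi=d\phi\wedge\alpha/\omega_0$, so it preserves the normal ring $O$. Let $-j$ be the minimum of $v(\vartheta\phi)-v(\phi)$. Taking $\phi=t$ shows $j\ge n_E$. Then $\vartheta$ induces a non-zero derivation $\bar\vartheta$ of $\operatorname{gr}_vO$ of negative degree $-j$. It is locally nilpotent and kills the residue field of $O$.

We claim that $j=n_E$. For $E=\Gamma$ this follows from \eqref{res}. Let $E$ be visible and suppose $j>n_E$. Then $\bar\vartheta$ kills $t$ as well as $\bC(\pi(E))$, hence all of $\bC(\cE)$. This means that the foliation defined by $\vartheta$ is transversal to $\cE$ at a general point. Since $\alpha$ is closed and $\vartheta$ spans its kernel, $\alpha$ is locally pulled back from $\cE$. So $\alpha|_{\cE}\ne0$, although $\cE$ is uniruled. This proves the claim.

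Finally choose $\phi\in\operatorname{gr}_vO$ with $\bar\vartheta\phi\ne0=\bar\vartheta^2\phi$, and put $s=\phi/\bar\vartheta\phi$. Then $\bar\vartheta s=1$, and an element killed by $\bar\vartheta^{k+1}$ is a polynomial of degree at most $k$ in $s$ over $\bK_0$.
\end{proof}

Let $\mathcal Y\to\bP^1$ be the relative canonical model of $f$, and $\Sigma\subset\mathcal Y$ the section defined by $o$.

\begin{claim}\label{c1}
For a suitable choice of $\omega$ and $t$, we have $\lambda=\nu_0=0$, and the form $x\omega=dt\wedge\alpha$ vanishes at no point of $\Sigma$ with $t\ne\infty$. Moreover there is $w\omega^2\in H^0(2K'+F_\infty)$ with $w=w_2y+w_1x+w_0$, where $w_i\in\bC(t)$ and $w_2\ne0$.
\end{claim}
\begin{proof}
Let $E$ be visible. The functions $1/x$ and $y/x^2$ vanish along $\cE$, hence so does $\partial(y/x^2)$. By \eqref{top}, $\nu_0=0$, and $\partial x=\lambda x$ in $\bK$.

Now take $E$ with $l_E<2n_E$. Then $e$ and $te$ have degree at most one in $s$. So their Wronskian $e^2\,dt/ds=xe^3$ lies in $\bK_0$, and $(p+qt)e\in\bK_0$ for some non-zero pair $p,q\in\bK_0$. It follows that $\lambda=3q/(p+qt)$. Since $\lambda\in\bC(t)$ and $\bC(t)\cap\bK_0=\bC$, we may take $p,q\in\bC$. Replace $\omega$ by $(p+qt)\omega$ and change $t$ accordingly. Then $e,x\in\bK_0$, $\lambda=0$, and $t$ is linear in $s$.

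Let $\phi\omega^m\in H^0(mK'+jF_\infty)$ with $j\ge0$, and suppose that the coefficient $\phi_0(t)$ of $x^m$ in $\phi$ is non-zero. Then $\phi e^{m+j}\in O$ has initial form $\phi_0(t)x^me^{m+j}$. So $\phi_0$ is a polynomial. At any point of $\Sigma$ with $t\neq\infty$, one such section is non-zero, and $(x\omega)^m/\phi\omega^m=1/\phi_0$ on $\Sigma$. So $x\omega$ does not vanish there.

For $(m,j)=(2,1)$ we must have $\phi_0=0$, because $v(x^2e^3)=l_E-2n_E<0$. Lemma \ref{vis}(4) now provides $w$.
\end{proof}

Let $\cA$ be the coordinate ring of the affine open set $\{t\ne\infty,\ x\omega\ne0\}$ of $\mathcal Y$. It is stable under $\partial$, since $\partial\phi=d\phi\wedge\alpha/x\omega$.

\begin{claim}\label{c2}
For $\tau\ne\infty$, exactly one component $S_\tau$ of $F_\tau$ is not contracted in $Y$. It has multiplicity one, and $\omega$ does not vanish along it.
\end{claim}
\begin{proof}
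Take $N$ with $NK_Y$ very ample and a general $\zeta\in H^0(NK')$. Put $\psi=\zeta/(x\omega)^N\in\cA$. Let $E$ be any visible curve. In $\bK$ we have $x\in\bK_0$ and $dt/ds=xe$, so $t$ is a polynomial in $s$. Also $\psi\in\bK_0\,e^{-N}$, as $\zeta/\omega_0^N$ is a unit of $O$. All the $\partial^k\psi$ lie in one graded piece of $\operatorname{gr}_v\cA$. This piece is a finite $\bC[t]$-module, because $v$ is centred on $\Sigma$. At a zero of the polynomial $e$, however, the $\partial^k\psi$ would have poles of unbounded order. Hence $e\in\bK_0$. So the initial forms of both $\psi$ and $1/x$ are killed by $\partial$.

The flow of $\partial$ identifies an analytic neighbourhood of the point of $\Sigma$ over $\tau$ with a product $S^\circ\times\mathbb D$, where $\mathbb D$ is a disc with coordinate $t$. So the fibre is normal at this point. Let $S_\tau$ be its component containing $S^\circ$. By Lemma \ref{nil}, the valuation ideals of the visible divisors $\cE$ are $\partial$-stable, so they are pulled back from $S^\circ$. Blowing up suitable ones among them and resolving, we see these divisors as products $E\times\mathbb D$ on a product resolution.

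Since their initial forms do not depend on $t$, the regular functions $\psi$ and $1/x$ are units times powers of the equation of $E\times\mathbb D$ near a general point of $E\times\{\tau\}$. In particular $\omega$ does not vanish on $S_\tau$. For every $\zeta'\in H^0(NK')$, the quotient $\zeta'/\zeta$ is regular near such a point, and its restriction to $E\times\mathbb D$ does not depend on $t$. Thus $E\times\{\tau\}$ has $P$-degree $L\cdot E$. It occurs with coefficient $l_E$ in the pull-back of $P$ to a resolution of $S_\tau$. Therefore
$$P^2\cdot S_\tau\ge\sum l_E\,(L\cdot E)=L^2=P^2\cdot F_\tau ,$$
and $P^2\cdot T=0$ for the other components $T$ of $F_\tau$.
\end{proof}

\begin{claim}\label{c3}
We have $\theta x\in r(t)w+\bC(t)x+\bC(t)$, where $r\in\bC(t)$ is regular at $\infty$.
\end{claim}
\begin{proof}
The invariant ring $\cA^\iota\subset\bC(t)[1/x,y/x^2]$ is finitely generated, and the constant terms of its elements lie in $\bC[t]$. So the coefficients of $y/x^2$ in its elements form a non-zero finite $\bC[t]$-module. After multiplying $y$ by an element of $\bC(t)^*$, this module is $\bC[t]$. It is stable under $p\mapsto p'+\nu p$ by \eqref{top}, so $\nu\in\bC[t]$. Since $w/x^2\in\cA$, also $w_2\in\bC[t]$. By Claim \ref{c2}, the zeros of $1/x\in\cA$ are tangent. So $\partial x/x\in\cA$ by \eqref{res}, and $c\in\bC[t]$. As $r=c/w_2$, it remains to show that $c$ is constant.

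Apply Lemma \ref{nil} to $E=\Gamma$. In $\bK_0(s)$ we have
$$dy/y=\nu(t)\,dt,\qquad d(x^2)=2yc(t)\,dt,\qquad dt/x=e\,ds .$$
The form $dy/y$ has only simple poles, so $\nu=0$ and $y\in\bK_0$. Hence $x^2=2y\,(c_1(t)+c_0)$, where $c_1\in\bC[t]$ is a primitive of $c$ and $c_0\in\bK_0$. Since $x^2/y$ is not constant on $\Gamma$, the element $c_0$ is transcendental over $\bC$. So $c_1+c_0$ has simple roots. If $\deg c_1\ge2$, then $dt/x$ has at most simple poles on the complete curve $x^2=2y(c_1+c_0)$ over $\bK_0$, and hence on the $s$-line. But $e$ is a non-zero polynomial, so $e\,ds$ has a multiple pole at infinity. Thus $c$ is constant.
\end{proof}

For a component $T$ of $F_\infty$ put $|\phi|_T=-\ord_T\phi$, $m_T=|t|_T$ and $b_T=\ord_T\omega\ge m_T$. We drop the index when it is clear. Always $|rw|\le m+2b$. By \eqref{res},
\begin{align*}
|x|&\le m+b,&|\theta x|&\le m+2b&&\text{if $T$ is tangent},\\
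|x|&=m+b+1,&|\theta x|&=m+2b+2&&\text{if $T$ is transverse}.
\end{align*}
In the second case, if $|\phi|\ne0$, then $\theta\phi$ has the same leading term as $\frac{|\phi|}m\cdot\frac xt\phi$.

\begin{claim}\label{c4}
Every transverse component $S$ of $F_\infty$ is $\iota$-stable and satisfies one of the following:

(a) $t^3\omega^2\in H^0(2K'+b_SS)$;

(b) $tu\,\omega^2\in H^0(2K'+2S)$ for some $u\in x+\bC[t]$.
\end{claim}
\begin{proof}
The forms in question are regular away from $F_\infty$.

\medskip
Case 1. $S$ is the only transverse component.

Let $\Lambda$ be the set of $\phi\in\bC(t)+\bC(t)x$ with $|\phi|_S\le2b_S+2$ and $|\phi|_T\le2b_T$ for $T\ne S$. It is a module over the local ring of $\bP^1$ at $\infty$. It contains $t^2$ and $x$, and every element of the submodule they generate has $|\phi|_S\le2b_S+1$. It also contains $(\theta x-rw)/t$, for which $|\phi|_S=2b_S+2$. So the submodule is proper, and $\Lambda$ contains $t(pt^2+qx)$ for some non-zero pair $p,q\in\bC$. If $q\ne0$ we get (b). If $q=0$ we get (a), because $3m_S\le3b_S$.

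\medskip
Case 2. There are several transverse components $S_j$.

We have $H^0(K'+\sum S_j)\subset H^0(K'+F_\infty)=\langle\omega,t\omega,t^2\omega\rangle$ and $h^1(K')=1$. By the residue sequence there are exactly two, say $S_1$ and $S_2=S$. Both have $p_g=1$, and $t^2\omega\in H^0(K'+S_1+S_2)$. The residues $\rho_j\alpha|_{S_j}$ of $t^2\omega$ are not both zero, and $\sum\rho_j\mu(S_j)=0$ by Stokes' theorem. So both are non-zero. Hence $b_j=2m_j-1$, while $b_T\ge2m_T$ for tangent $T$. By \eqref{res}, $x/t^3$ has the constant value $\kappa_j=-m_j/\rho_j$ on $S_j$, and $\kappa_1/\kappa_2<0$. In particular $\iota$ does not exchange $S_1$ and $S_2$.

Put $u=x-\kappa_1t^3$. Then $|u|_1\le3m_1-1$ and $|u|_2=3m_2$. Suppose that $|u-\gamma t^2|_1=3m_1-1$ for all $\gamma\in\bC$. Then
$$|pu+q|_1=\max(|pu|_1,|q|_1)\qquad\text{for all }p,q\in\bC(t).$$
Indeed, either $m_1\ge2$ and $m_1$ does not divide $|u|_1$, or $m_1=1$ and $u/t^2$ is not constant on $S_1$. By Claim \ref{c3} we can write $\theta u=rw+pu+q$, and $|rw|_j\le5m_j-2$. On $S_1$ the leading term of $\theta u$ is that of $(3-\frac1{m_1})\kappa_1t^2u$, of order $5m_1-1$. So at $\infty$ we have
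$$p=(3-\tfrac1{m_1})\kappa_1t^2+O(t),\qquad q=O(t^4).$$
On $S_2$ the leading term of $\theta u$ is that of $3\kappa_2t^2u$, of order $5m_2$. This forces $3\kappa_2=(3-\frac1{m_1})\kappa_1$, against $\kappa_1/\kappa_2<0$.

After subtracting some $\gamma t^2$ from $u$, we therefore have $|tu|_1\le4m_1-2=2b_1$. Also $|tu|_2=2b_2+2$, and $|tu|_T\le\max(2m+b,4m)\le2b$ for tangent $T$. This is (b).
\end{proof}

\begin{prop}\label{xi<1}
The assumptions of \ref{last} are contradictory.
\end{prop}
\begin{proof}
By Claim \ref{c2}, we can multiply $z$ by a function of $t$ so that $\ord_{S_\tau}z=0$ for all $\tau\ne\infty$. Then all zeros and poles of $z$ outside $F_\infty$ are tangent. Since $\mu(\dv z)=0$ and $\mu(F_\infty)=1$, there is a transverse component $S$ of $F_\infty$ with $\ord_Sz\ge0$. Put $b=b_S\ge1$.

We first show that $|6K'+NS-\cG|$ is birational on $C$ for some $N$. Recall that $\xi\ge\frac57$. In case (b) of Claim \ref{c4}, the sections $(u-\gamma)\omega^2$ with $\gamma\in\bC$ give
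\begin{equation}\label{b}
\xi(2K'+2S-\cG-F,1)\ge0 .
\end{equation}
As $3\xi>2$, Lemma \ref{van} applies to $D=5K'+2S-\cG$ with $j=2$. In case (a) we have
\begin{equation}\label{a}
\xi(2K'+bS-2\cG-3F,0)\ge0 .
\end{equation}
Put $B=K'+bS$. Together with $\xi(K'+F,1)\ge0$, this gives $\xi(\frac73B-\cG-F,1)\ge0$. As $\frac53\xi>1$, Lemma \ref{van} with $D=4B$ yields $\xi(B,0)\ge\frac45$. As $\frac83\cdot\frac45>2$, it then applies to $D=5B-\cG$ with $j=2$.

The sections of $6K'+NS-\cG$ have the form $\phi\omega^6$ with $\phi$ of weight at most $5$. Taking the anti-invariant part, we find a non-zero section $p(t)z\omega^6$. Its regularity along all $S_\tau$ shows that $p$ is a polynomial. So $z\omega^6$ is regular along every prime divisor of $Y$ other than $S$. Along $S$ it vanishes to order at least $6b$. As $Y$ has canonical singularities, both $z\omega^6$ and $\omega^6$ lie in $H^0(6K'-6bS)$. The function $z$ has degree $5$ on $C$, so
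\begin{equation}\label{z}
\xi(6K'-6bS,0)\ge5,\qquad\text{and in particular}\quad\xi\ge\tfrac56 .
\end{equation}

In case (a), add six times \eqref{a} to \eqref{z}. We get $\xi(18,18,0)\ge5$. By Lemma \ref{convex}(2) and \eqref{areas}, $18K^3\ge18\cdot\frac5{12}+\frac52$. So $K^3\ge\frac59$.

In case (b), add three times \eqref{b} to \eqref{z}. We get $\xi(12,3,3)\ge5$, and then $\xi(15,0,6)\ge5$. The latter gives $A_1\ge\frac25\xi+\frac16\ge\frac12$. The former gives $12K^3\ge\frac32+\frac52+\frac52$. So $K^3\ge\frac{13}{24}$.

Both bounds contradict $(*)$.
\end{proof}

\begin{exmp}\label{ex}
The general hypersurfaces $X_{16}\subset\bP(1,1,2,3,8)$ and $X_{14}\subset\bP(1,1,2,2,7)$ belong to Iano-Fletcher's list \cite{Fl} of canonical 3-folds. They have $p_g=2$ and volumes $\frac13$ and $\frac12$. The second has $n_0=7$.

The general $X_{26}\subset\bP(1,2,3,5,13)$ is well formed and quasi-smooth, since its equation contains $x_0^{26}$, $x_1^{13}$, $x_2^8x_1$, $x_3^5x_0$ and $x_4^2$. Its singularities are the terminal points $\frac13(1,2,1)$ and $\frac15(2,3,3)$. Its canonical sheaf is $\so(2)$. So $p_g=2$ and $K^3=2^3\cdot26/390=\frac8{15}$.
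\end{exmp}

\begin{setup}{\bf Proof of Theorem \ref{main} and Corollary \ref{cor}.}
Condition $(*)$ is excluded by \ref{setting}, \ref{two} and Propositions \ref{h0}, \ref{xi1} and \ref{xi<1}. Example \ref{ex} shows that the three values occur. If $K^3<\frac12$, then $K^3=\frac13$, and \cite[Theorem 1.4]{CHJ} and \ref{known}(2) apply. The hypersurface $X_{14}$ shows that the conclusion of \ref{known}(2) can fail at $K^3=\frac12$. \qed
\end{setup}

\begin{rem}
We have not classified the canonical models of volume $\frac12$ or $\frac8{15}$, and we do not know the fourth smallest volume. It is at most $\frac9{14}$, the volume of the general $X_{36}\subset\bP(1,3,4,7,18)$, which has canonical singularities and $p_g=2$.
\end{rem}

\end{document}
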